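\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\mm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\df}{\mathfrak d}

\title[Local equilibrium for particle--tank chains]{Local thermal equilibrium and Fourier's law for chains of particles and energy tanks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic chains of Eckmann and Young, in which particles travel between two heat baths and interact through energy tanks, at rates proportional to the square roots of their kinetic energies. We prove that the nonequilibrium steady state reaches local thermal equilibrium as the length of the chain tends to infinity. The temperature profile is the predicted one, and Fourier's law holds. The injection rates are arbitrary, and the bath temperatures differ by at most a constant independent of the length. The proof rests on an exact formula for the entropy production.
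\end{abstract}

\vskip .3in
The subject of this paper is the steady state of a long chain of cells placed between two unequal heat baths. The theory of heat conduction presupposes that such a state looks, near each point, like a Gibbs state. This property, {\it local thermal equilibrium} (LTE), gives a meaning to the temperature in Fourier's law. It has been derived from microscopic rules in only a few cases \cite{BLR}.

Eckmann and Young \cite{EY} proposed a class of models for this problem, based on the rotating disks of \cite{MLL}. Each cell holds an energy tank, and particles carry energy from tank to tank. In the stochastic versions, a particle with kinetic energy $x$ moves and interacts at rates proportional to its speed $\sqrt x$. They computed the macroscopic profiles {\it assuming} LTE, and the same assumption underlies the study of correlations in \cite{LinY}. Li and Young treated steady states of chains of fixed length in \cite{LY14}. In \cite{LY17} they analyzed one closed cell, and showed that the square root rates make convergence to equilibrium polynomial.

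LTE has been proved for relatives of these models in which the order of the interactions does not depend on the energies \cite{RY,LNY}. Those proofs use the duality of Kipnis, Marchioro and Presutti \cite{KMP}, which is lost when fast particles interact more often than slow ones. For nonlinear models with one conserved quantity, there is a method based on entropy production \cite{GPV,ELS}; the profile is identified by properties of a scalar equation, for instance that its stationary solution attracts all others \cite{FLM}. Here two quantities are conserved, the formal macroscopic equations are a degenerate cross-diffusion system, and the energy flux grows like $x^{3/2}$.

We prove LTE for the steady state with the true square root rates, both for the exchange rule of \cite{LY14,LY17} and for the random-halves rule of \cite{EY}. The bath temperatures must be close, but their difference stays fixed as the chain grows. To our knowledge, this is the first proof of LTE for the steady states of these chains.

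The proof follows one object: the joint law of the energy of a particle about to jump from site $i$ and of the rest of the configuration. As $i$ runs through the chain, these laws form a path from one bath to the other. Entropy production bounds the Fisher information of this path, and the bound is {\it exactly} the Fisher information of the predicted path. The predicted path is not a minimizer. However, to first order, a deviation from it can lower the Fisher information only by changing the mean fluxes of particles and energy, and these are known. The main difficulty is to show that no part of the mean energy flux is carried by rare configurations.

\medskip\noindent
{\it What is not proved.} The LTE assumption of \cite{EY,LinY} is made for all bath temperatures, and large temperature differences remain open. Also, our limits are in distribution or in probability, and particles are counted above an arbitrarily small fixed energy. The particles below this threshold are shown to carry negligible energy and flux, but we do not bound their number uniformly in the length of the chain.

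\medskip\noindent
{\it Organization of this paper:} The model and the theorems are in Section 1. Section 2 constructs the steady state, and Section 3 computes its entropy production. The core of the argument is Section 4, where the temperature profile is identified. LTE and its consequences are deduced in Section 5.

\section{Model and results}

\subsection{The mechanical picture} \

\medskip
In the mechanical chain, every cell contains a disk that turns about a fixed center. A particle hitting the disk swaps its tangential velocity with the angular velocity of the disk. If the particle has energy $x$ and normalized impact parameter $u$, it therefore leaves $u^2x$ on the disk and takes away what the disk held before. The stochastic model forgets positions inside cells, draws $u$ uniformly, and replaces flight times by exponential clocks. We refer to \cite{EY,LY17} for the justification.

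\subsection{The stochastic chain} \

\medskip
The sites are $1,\dots,N$. We put $n=N+1$ and $s_i=i/n$, and place the baths at $0$ and $n$. A state $\eta\in\Omega$ consists of tank energies $y_1,\dots,y_N>0$ and a finite unordered collection of particles $(i,x)$, where $i$ is a site and $x>0$ an energy. We write $\eta\pm(i,x)$ for $\eta$ with a particle added or removed, with the convention $\eta+(0,x)=\eta+(n,x)=\eta$. The total energy at site $i$, tank included, is $e_i$.

Fix $\gamma>0$. A particle $(i,x)$ jumps to each of $i-1$ and $i+1$ at rate $\sqrt x$, and disappears on reaching a bath. At rate $\gamma\sqrt x$ it exchanges energy with the tank, and $(x,y)=(x,y_i)$ becomes $(x',y')$. We use either of two rules, in which $u$ is uniform on $(0,1)$:
\begin{align*}
&\text{(D)} & x'&=y+(1-u^2)x, & y'&=u^2x, & (k,\ell)&=(\tfrac32,\tfrac12);\\
&\text{(H)} & x'&=u(x+y), & y'&=(1-u)(x+y), & (k,\ell)&=(1,1).
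\end{align*}
Rule (D) is the disk rule and (H) is the random-halves rule. Let $g_T$ and $\tilde g_T$ be the gamma densities with scale $T$ and shapes $k$ and $\ell$; thus $g_T(x)=x^{k-1}e^{-x/T}/(\Gamma(k)T^k)$. The left bath injects particles into site $1$ at rate $\rho_L>0$, with independent energies of law $g_{T_L}$. The right bath does the same at site $N$, with parameters $\rho_R>0$ and $T_R$.

Each particle makes finitely many moves before leaving, so the process does not explode. Its generator is denoted by $L$. The exchange kernel $Q$ has the following properties under both rules.

\begin{itemize}
\item[(Q1)] $Q$ is reversible with respect to $g_T\otimes\tilde g_T$ for every $T$.
\item[(Q2)] $x'\ge v_1(x+y)$ and $y'\ge v_2x$, where $v_1,v_2\in(0,1)$ depend only on $u$, $\E v_1^{-b}<\infty$ for $b<1$, and $\E v_2^{-b}<\infty$ for $b<\frac12$.
\item[(Q3)] $\E y'\le (x+y)/2$.
\item[(Q4)] If $y\le x$, then $\min\{x',y'\}\ge(x+y)/6$ with probability at least $\frac15$.
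\item[(Q5)] The ratio $t=x/(x+y)$ is updated independently of $x+y$, and its only invariant law on $[0,1]$ is Beta$(k,\ell)$.
\end{itemize}
For (H) these are immediate. For (D), note that if $x$ has law $g_T$, then $u^2x$ has law $\tilde g_T$ and is independent of $(1-u^2)x$. The rule swaps $u^2x$ with $y$, which gives (Q1). Property (Q4) comes from the event $\frac13\le u^2\le\frac23$, and (Q5) from the contraction $t'=1-u^2t$.

\subsection{Statement of results} \

\medskip
Let $\pi_{\rho,T}$ be the law of one site at which the tank energy has density $\tilde g_T$, and the particle energies form an independent Poisson process of intensity $\rho x^{-1/2}g_T(x)dx$. The mean number of particles is $\kappa=\rho\,\Gamma(k-\frac12)/(\Gamma(k)\sqrt T)$. The following is known \cite{EY,LY14}; it is the detailed balance expressed by (Q1) and Mecke's formula \cite{LP}.

\bigskip\noindent
{\bf Proposition 1.} {\it If both baths have parameters $(\rho,T)$, then $\pi_{\rho,T}^{\otimes N}$ is invariant.}

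\bigskip\noindent
{\bf Theorem 1 (The steady state).} {\it For all $N$ and all bath parameters, there is a unique invariant probability measure $\mu_N$. From every initial state, the law of the process converges to $\mu_N$ in total variation.}

\bigskip
For results of this kind for disk chains, see \cite{LY14}. We include a proof since we need both rules, with unmodified rates at low energies, and certain moment bounds.

The profiles predicted in \cite{EY} are, for $s\in[0,1]$,
\begin{equation}\label{prof}
\rho(s)=(1-s)\rho_L+s\rho_R,\qquad T(s)=\frac{(1-s)\rho_LT_L+s\rho_RT_R}{\rho(s)} .
\end{equation}
Put $\rho_i=\rho(s_i)$ and $T_i=T(s_i)$. For a set $S$ of sites, let $\Pi_{S,\varepsilon}$ be the map that retains the tanks in $S$ and the particles in $S$ of energy at least $\varepsilon$.

\bigskip\noindent
{\bf Theorem 2 (Local thermal equilibrium).} {\it Given $\rho_L,\rho_R,T_L,\gamma>0$, there is $\delta_0>0$ such that if $|T_R-T_L|\le\delta_0$, then for every $r\ge1$ and $\varepsilon>0$,
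$$
\lim_{N\to\infty}\ \max_{|S|\le r}\ \Big\|\Pi_{S,\varepsilon}\,\mu_N-\Pi_{S,\varepsilon}\bigotimes_{i=1}^N\pi_{\rho_i,T_i}\Big\|_{TV}=0 .
$$}

In particular, the sites near $sN$ are asymptotically independent with law $\pi_{\rho(s),T(s)}$, the particles being viewed as point processes on $(0,\infty)$ in the vague topology. The convergence is uniform up to the ends of the chain.

We obtain Theorem 2 from a statement about the whole configuration. For $1\le i\le N$, define the {\it flux measure} $M_i$ on $(0,\infty)\times\Omega$ by
$$
\int f\,dM_i=\int\sum_{x:\,(i,x)\in\eta}\sqrt x\;f\big(x,\eta-(i,x)\big)\,\mu_N(d\eta).
$$
This is the reduced Campbell measure of point process theory \cite{LP}, weighted by speed.

\bigskip\noindent
{\bf Theorem 3 (Law of a jumping particle).} {\it Under the hypothesis of Theorem 2,
$$
\lim_{N\to\infty}\ \max_{1\le i\le N}\big\|M_i-\rho_i\,g_{T_i}\otimes\mu_N\big\|_{TV}=0 .
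$$}

Thus a particle leaving site $i$ is thermal at temperature $T_i$, and asymptotically independent of everything else in the chain. Let $\kappa(s)$ be the mean number of particles under $\pi_{\rho(s),T(s)}$.

\bigskip\noindent
{\bf Theorem 4 (Energy profile).} {\it Under the same hypothesis, for every $\psi\in C[0,1]$,
$$
\frac1n\sum_{i=1}^N\psi(s_i)\,e_i\ \longrightarrow\ \int_0^1\psi(s)\big[\ell+(k-\tfrac12)\kappa(s)\big]T(s)\,ds
$$
in $\mu_N$-probability.}

\bigskip\noindent
{\bf Theorem 5 (Fourier's law).} {\it Under the same hypothesis, let $J^p$ and $J^e$ be $n$ times the mean currents of particles and of energy across any bond. They are related to the local equilibrium parameters by
$$
J^e=kT(s)J^p-\frac{\Gamma(k+1)}{\Gamma(k-\frac12)}\,\kappa(s)\sqrt{T(s)}\;T'(s),\qquad s\in[0,1].
$$
If $\rho_L=\rho_R$, then $J^p=0$ and the temperature profile is linear.}

\bigskip
The values of the currents are elementary and were found in \cite{EY}. What is new in Theorem 5 is that $T(s)$ is the local temperature of the steady state.

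\section{A Lyapunov function for the open chain}

In this section $N$ is fixed, and constants may depend on it. Put $A_b=\sum_{(i,x)\in\eta}x^b$.

\begin{thm}\label{lyap}
There are $\alpha,c,C>0$ and a function $V\ge0$, bounded on compact sets, such that
$$
LV\le C-c\,\Phi,\qquad \Phi:=A_{-\alpha}+A_{3/2}+\sum_i(y_i+y_i^{-\alpha}).
$$
\end{thm}

We borrow from \cite{LY17} the use of negative powers of the energies. In a closed cell, conservation of energy provides a particle able to warm a cold tank. In the open chain this particle has to come from a bath, and the following lemma keeps track of its approach.

Call a particle {\it warm} if its energy is at least $1$. Let $d_i$ be the distance from $i$ to the nearest warm particle, with $d_i=\infty$ if there is none. Put $U_i=1-q^{d_i+1}$, where $q=\min\{\gamma/16,\,1/(4+2\gamma)\}$.

\begin{lem}\label{tank}
If $f,\tilde f\ge0$ and $\E f(y')\le\frac12f(y)+\tilde f(x)$, then
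$$
L[f(y_i)U_i]\le-cf(y_i)+\gamma\sum_{x:\,(i,x)\in\eta}\sqrt x\,\tilde f(x),
$$
where $c>0$ does not depend on $f$ or $\tilde f$.
\end{lem}

\begin{proof}
Since $\frac34\le U_i\le1$, an exchange at $i$ changes $f(y_i)U_i$ on average by at most $\tilde f(x)-\frac14f(y_i)$. No other event changes $y_i$. If there is no warm particle, these other events cannot raise $U_i$, and the injection of a warm particle lowers it by at least $q^N$.

Otherwise fix a nearest warm particle, with energy $x\ge1$ and distance $d$. Only a move or exchange of this particle can raise $U_i$, and by at most $q^{d+1}$. If $d\ge1$, its jump towards $i$ lowers $U_i$ by $q^d-q^{d+1}$. Its net contribution is then at most $\sqrt x\,q^d[(2+\gamma)q-1]f(y_i)\le-\frac12q^Nf(y_i)$. If $d=0$, its net contribution, apart from $\tilde f$, is at most $\sqrt x\,(2q-\gamma/4)f(y_i)\le-\frac\gamma8f(y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyap}]
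Let $w_i=i(n-i)/2$, whose second difference is $-1$. Choose $\alpha\in(0,\frac14)$ with $\gamma\max_iw_i\,(\E v_1^{-\alpha}-1)\le\frac12$. Define
$$
W=\sum_{(i,x)\in\eta}w_ix^{-\alpha},\qquad W'=\sum_{(i,x)\in\eta}w_ix^{-1/2-\alpha},\qquad B=\sum_i\one_{\{y_i<\varepsilon\}}U_i ,
$$
and let $I$ be the indicator of $\{\min_iy_i<\varepsilon\}$. Constants without a subscript $\varepsilon$ do not depend on $\varepsilon\in(0,1)$. By (Q2) and Lemma \ref{tank},
\begin{align*}
LW&\le-\tfrac12A_{1/2-\alpha}+C,\\
LW'&\le-A_{-\alpha}+C_1IW+C_\varepsilon A_{1/2}+C,\\
LB&\le-c_1I+C_2\varepsilon^\alpha A_{1/2-\alpha}.
\end{align*}
The second line uses $\sqrt x\,\E(x')^{-1/2-\alpha}\le C\sqrt x\,(x+y)^{-1/2-\alpha}$, and the third uses $\mathbb P[y'<\varepsilon]\le C(\varepsilon/x)^\alpha$. As $0\le B\le N$, the product rule for jump processes gives
\begin{align*}
L(WB)&\le-c_1IW+C_2\varepsilon^\alpha WA_{1/2-\alpha}+CA_{1/2-\alpha}+C,\\
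L(W^2)&\le-WA_{1/2-\alpha}+CW+CA_{1/2-2\alpha}+C .
\end{align*}
Set $V_1=W'+(C_1/c_1)(WB+C_2\varepsilon^\alpha W^2)$. The terms $IW$ and $WA_{1/2-\alpha}$ cancel in the resulting bound for $LV_1$. Since $W\le CA_{-\alpha}$, for small $\varepsilon$ we get
$$
LV_1\le-\tfrac12A_{-\alpha}+C_\varepsilon(1+A_{1/2}+A_{1/2-\alpha}+A_{1/2-2\alpha}).
$$
Next let $V_2=\sum_i(y_i+y_i^{-\alpha})U_i$. By (Q2), (Q3) and Lemma \ref{tank},
$$
LV_2\le-c\sum_i(y_i+y_i^{-\alpha})+C(A_{3/2}+A_{1/2-\alpha}).
$$
Finally, $L\sum_iw_ie_i=-A_{3/2}+C$. For $0\le b\le\frac12$, $x^b$ is bounded by an arbitrarily small multiple of $x^{-\alpha}$ plus a multiple of $x^{3/2}$. Hence $V=V_1+V_2+C'\sum_iw_ie_i$ works for large $C'$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The sublevel sets of $\Phi$ are compact. Starting in one of them, consider the following events during one unit of time. First, all particles walk out without an exchange. Then, for each $i$ in turn, one particle with energy in $[3,4]$ is injected, walks to $i$, makes one exchange resulting in $y_i\in[1,2]$, and walks out. Nothing else happens.

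All energies involved are bounded above and below, and the density of each new $y_i$ is bounded below on $[1,2]$. So the time-one transition probability dominates a fixed multiple of Lebesgue measure on $\{\text{no particles}\}\times[1,2]^N$.

Thus the sublevel sets of $\Phi$ are closed small sets and the time-one chain is irreducible. For a nonexplosive process, these properties and the drift inequality of Theorem \ref{lyap} imply that there is a unique invariant probability, that it integrates $\Phi$, and that it attracts every initial state in total variation (\cite[Theorem 4.2]{MT3} and \cite[Theorem 6.1]{MT2}).
\end{proof}

We will use two further facts:
\begin{equation}\label{facts}
\int(A_{1/2}+A_{3/2})\,d\mu_N<\infty,\qquad \mu_N\ll\nu:=\pi_{\rho_L,T_L}^{\otimes N}.
\end{equation}
The first has just been proved. For the second, start the process from $\nu$. On a finite time interval, its law is absolutely continuous with respect to that of the equilibrium process of Proposition 1, because only one Poisson injection stream differs. Now let time tend to infinity.

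\section{Entropy production}

From here on, $T_R\in[T_L/2,2T_L]$ and $\delta=|T_R-T_L|$. Unless otherwise indicated, constants depend only on $\rho_L,\rho_R,T_L,\gamma$. Expectation with respect to $\mu_N$ is written $\E_N$.

\subsection{Flux measures} \

\medskip
Extend the flux measures to the baths by
$$
M_0=\rho_Lg_{T_L}\otimes\mu_N,\qquad M_n=\rho_Rg_{T_R}\otimes\mu_N .
$$
For a function $\Psi$ on $\Omega$, put $\Psi_i(x,\eta)=\Psi(\eta+(i,x))$. Let $Q_i$ be the kernel $Q$ acting on the coordinates $(x,y_i)$ of $(x,\eta)$. The total jump rate is integrable by \eqref{facts}, so for bounded $\Psi$ stationarity reads
\begin{equation}\label{stat}
\sum_{i=0}^N\int(\Psi_{i+1}-\Psi_i)\,d(M_i-M_{i+1})+\gamma\sum_{i=1}^N\int(Q_i\Psi_i-\Psi_i)\,dM_i=0 .
\end{equation}
By truncation, this also holds for unbounded $\Psi$ whose increments are integrable.

\begin{lem}\label{means}
The measure $m_i=M_i/\rho_i$ is a probability and $\int x\,dm_i=kT_i$. For $1\le i\le N$, also $\int y_i\,dm_i=\ell T_i$.
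\end{lem}

\begin{proof}
Taking for $\Psi$ the number of particles at $i$, and then $e_i$, shows that $\int dM_i$ and $\int x\,dM_i$ are affine in $i$; this is the computation of \cite{EY}. Next take the concave function $\Psi=y_i/(1+y_i/K)$. By (Q3), $\int\Psi'(y_i)(x-y_i)\,dm_i\ge0$, and $K\to\infty$ gives $\int y_i\,dm_i<\infty$. We may now take $\Psi=y_i$. Since $\E y'=x/3$ under (D) and $\E y'=(x+y)/2$ under (H), the last claim follows.
\end{proof}

\subsection{The basic inequality} \

\medskip
For finite measures $\alpha,\beta$, define the Hellinger distance and the symmetrized entropy by
$$
H(\alpha,\beta)^2=\int\big(\sqrt{d\alpha}-\sqrt{d\beta}\big)^2,\qquad \J(\alpha,\beta)=\int\log\frac{d\alpha}{d\beta}\,d(\alpha-\beta).
$$
We use the standard facts that $\J\ge4H^2$, that $H$ decreases under measurable maps, and that $H$ is lower semicontinuous under weak convergence \cite{LV}. Also, if $0\le f\le F$, then
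\begin{equation}\label{hel}
\int f\,d\alpha\le\tfrac32\int f\,d\beta+3F\,H(\alpha,\beta)^2 .
\end{equation}
Let $\rho_i^-=\min\{\rho_i,\rho_{i+1}\}$, and let
$$
\bar\D=\int_0^1\!\!\int\rho(s)\Big(\partial_s\sqrt{g_{T(s)}(x)}\Big)^2dx\,ds=\frac k4\int_0^1\rho\,\frac{T'^2}{T^2}\,ds\le C\delta^2 .
$$

\begin{pro}\label{ep}
There are functions $b_i\ge0$ such that $m_i=b_i(x,\eta)^2\,dx\,\mu_N(d\eta)$ for $0\le i\le n$. If
$$
D(\eta)=n\sum_{i=0}^N\rho_i^-\int(b_{i+1}-b_i)^2\,dx,
$$
then
\begin{equation}\label{basic}
\E_ND+\frac{\gamma n}2\sum_{i=1}^N\rho_i\,H(m_i,m_iQ_i)^2\ \le\ \bar\D .
\end{equation}
\end{pro}

It is essential that $\E_ND$ and $\bar\D$ both have coefficient $1$.

\begin{proof}
Let $h=d\mu_N/d\nu$, and let $f=\log(\rho_Rg_{T_R}/\rho_Lg_{T_L})$, an affine function of $x$. By Mecke's formula, the density of $M_i$ with respect to $\bar M=\rho_Lg_{T_L}\otimes\nu$ is $h_i=h(\eta+(i,x))$ for $0\le i\le N$. For $i=n$ it is $h_n:=e^fh$.

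Let $\log_K$ be the logarithm truncated to $[-K,K]$, and apply \eqref{stat} to $\Psi=\log_Kh$. By (Q1), $Q_i$ is reversible for $\bar M$. Writing $h_i'$ for the value of $h_i$ after an exchange, we obtain
\begin{multline*}
\sum_{i=0}^N\int(h_i-h_{i+1})(\log_Kh_i-\log_Kh_{i+1})\,d\bar M\\
+\frac\gamma2\sum_{i=1}^N\int(h_i-h_i')(\log_Kh_i-\log_Kh_i')\,d(\bar M\otimes Q_i)=\int f_K\,d(M_n-M_N),
\end{multline*}
where $f_K=\log_K(e^fh)-\log_Kh$. The integrands on the left are nonnegative and increase with $K$. Since $|f_K|\le|f|$, the right side is bounded. Hence all the $M_i$ are equivalent, which gives the existence of the $b_i$. It also shows that $f_K\to f$ almost everywhere for $M_n+M_N$. By Lemma \ref{means}, the right side tends to
$$
\int f\,d(M_n-M_N)=\frac1n\int f\,d(M_n-M_0)=\frac1n\J(M_0,M_n).
$$
The $i$th exchange integral tends to a limit that is at least $4\rho_iH(m_i,m_iQ_i)^2$. The $i$th bond integral tends to $\J(M_i,M_{i+1})$, and separating the total masses gives
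$$
\J(M_i,M_{i+1})\ge(\rho_i-\rho_{i+1})\log\frac{\rho_i}{\rho_{i+1}}+4\rho_i^-H(m_i,m_{i+1})^2 .
$$
The first terms add up to $\frac1n\int_0^1\rho'^2/\rho\,ds$.

It remains to compute $\J(M_0,M_n)$. Let $G_s=\rho(s)g_{T(s)}$. The function $\partial_s\log G_s$ is affine in $x$, while the mass and first moment of $G_s$ are affine in $s$. Therefore
\begin{align*}
\J(M_0,M_n)&=\int_0^1\!\!\int(G_1-G_0)\,\partial_s\log G_s\,dx\,ds\\
&=\int_0^1\!\!\int\frac{(\partial_sG_s)^2}{G_s}\,dx\,ds=\int_0^1\frac{\rho'^2}\rho\,ds+4\bar\D .
\end{align*}
The terms $\int\rho'^2/\rho$ cancel, and \eqref{basic} follows.
\end{proof}

We record some consequences. By Cauchy--Schwarz,
\begin{equation}\label{holder}
H(m_i,m_j)^2\le C|i-j|/n,\qquad \sum_iH(m_i,m_iQ_i)^2\le C/n .
\end{equation}
For a Borel set $A\subset(0,\infty)$, put $\beta_i^A(\eta)=(\int_Ab_i^2\,dx)^{1/2}$. By the triangle inequality,
\begin{equation}\label{beta}
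n\sum_{i=0}^N(\beta_{i+1}^A-\beta_i^A)^2\le CD(\eta).
\end{equation}
We will combine this with the following inequality, valid for every real sequence:
\begin{equation}\label{sob}
\max_i\beta_i^2\le\beta_0^2+2\Big(n\sum_{i=0}^N(\beta_{i+1}-\beta_i)^2\Big)^{1/2}\Big(\frac1n\sum_{i=0}^n\beta_i^2\Big)^{1/2}.
\end{equation}

\subsection{Fast particles} \

\medskip
Let $\varphi(s)=s(1-s)$ and $\varphi_j=\varphi^2/(\varphi+1/j)$ for $j\ge1$. These functions increase to $\varphi$ and vanish to second order at $0$ and $1$. We measure the energy of the chain by
$$
Z_j(\eta)=\frac1n\sum_{i=1}^N\varphi_j(s_i)\,e_i .
$$
Inside an integral with respect to $m_i$, we write
$$
Z_j^+=Z_j(\eta+(i,x))=Z_j(\eta)+\varphi_j(s_i)x/n .
$$
This quantity is not changed by $Q_i$. The next lemma says that very fast particles carry no energy flux, except possibly in configurations of very large energy.

\begin{lem}\label{fast}
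For every $j$,
$$
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1n\sum_{i=1}^N\int\frac{x\,\one_{\{x>K\}}}{1+Z_j^+}\,dm_i=0 .
$$
\end{lem}

\begin{proof}
Sites with $s_i\notin[t,1-t]$ contribute at most $Ct$, by Lemma \ref{means}. So we may fix $t$ and sum over the other sites, with constants depending on $j$ and $t$.

At such a site, $f=(x+y_i)/(1+Z_j^+)$ is at most $Cn$ and is unchanged by $Q_i$. Let $B=\{x>K/6,\ y_i\ge(x+y_i)/6\}$. If $x>K$, then either $y_i>x$ and the state is in $B$, or by (Q4) it enters $B$ with probability at least $\frac15$. Using \eqref{hel},
$$
\int f\one_{\{x>K\}}dm_i\le\int_Bf\,dm_i+5\int_Bf\,d(m_iQ_i)\le9\int_Bf\,dm_i+CnH(m_i,m_iQ_i)^2 .
$$
The last term contributes $O(1/n)$ to the average, by \eqref{holder}. With $\beta_i=\beta_i^{(K/6,\infty)}$,
$$
\frac1n\sum_i\int_Bf\,dm_i\le6\,\E_N\Big[\frac{n^{-1}\sum_iy_i\beta_i^2}{1+Z_j}\Big]\le C\,\E_N\max_i\beta_i^2 .
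$$
Now $\E_N\beta_i^2=m_i(x>K/6)\le C/K$ for all $0\le i\le n$. By \eqref{basic}, \eqref{beta} and \eqref{sob}, $\E_N\max_i\beta_i^2\le CK^{-1/2}$.
\end{proof}

\section{Identification of the temperature profile}

This section is devoted to the following result.

\begin{thm}\label{main}
There is $\delta_0>0$ such that if $\delta\le\delta_0$, then for every $s\in[0,1]$ the law of $x$ under $m_{\lfloor sn\rfloor}$ converges weakly to $g_{T(s)}$.
\end{thm}

We first pass to a limit in which the macroscopic state of the chain is a random variable. Conditionally on that state, particles and tanks turn out to have gamma laws, with a possibly random temperature. We then introduce two nonnegative numbers: $\R$, the squared distance from the predicted state, and $\df$, the Fisher information lost in the limit. The goal is the inequality $\R+\df\le C\delta(\R+\df)$. For this, every error term must be {\it linear} in $\R+\df$.

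\subsection{The limiting path} \

\medskip
Let $\K$ be the set of $\xi=(\zeta,z_1,z_2,\dots)$, where $\zeta$ is a measure of mass at most $1$ on $[0,1]\times[0,\infty]$, $0\le z_1\le z_2\le\dots\le\infty$, and $\int\varphi_j(s)y\,d\zeta\le z_j$ for all $j$. With the weak and product topologies, $\K$ is compact and metrizable. Put $z_\infty=\sup_jz_j$. The macroscopic state of $\eta$ is
$$
\Xi(\eta)=\Big(\frac1n\sum_{i=1}^N\delta_{(s_i,y_i)},\,Z_1(\eta),\,Z_2(\eta),\dots\Big)\in\K .
$$
Let $\mm_s^N$ be the law of $(x,\Xi(\eta))$ under $m_{\lfloor sn\rfloor}$. These laws are tight on $[0,\infty)\times\K$ by Lemma \ref{means}, and asymptotically equicontinuous in $s$ by \eqref{holder}. Thus any subsequence has a further one along which $\mm_s^N\to\mm_s$ weakly for all $s$, and $\E_ND\to\D^*\le\bar\D$. We work along such a subsequence. It suffices to prove that
$$
\mm_s=g_{T(s)}\otimes P,
$$
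where $P$ is the limiting law of $\Xi$ under $\mu_N$. This holds by definition for $s=0,1$.

We have $H(\mm_s,\mm_t)^2\le C|s-t|$. So one probability measure $\lambda$ dominates all the $\mm_s$, and hence all the $g_{T(s)}\otimes P$. Let $\bb_s$ and $\bar\bb_s$ be the square roots of the respective densities, and put $\mathbf r_s=\bb_s-\bar\bb_s$. Then $\mathbf r_0=\mathbf r_1=0$.

For continuous $\theta:\K\to[0,1]$, let $\D_N(\theta)=\E_N[\theta(\Xi)D]$. For any partition $(t_p)$ of $[0,1]$, Cauchy--Schwarz and the properties of $H$ give
$$
\sum_p\Big(\min_{[t_p,t_{p+1}]}\rho\Big)\frac{H(\theta\mm_{t_p},\theta\mm_{t_{p+1}})^2}{t_{p+1}-t_p}\le\liminf_N\D_N(\theta).
$$
Hence $\bb\in H^1([0,1];L^2(\lambda))$, and
$$
\D(\theta):=\int_0^1\rho\int\theta\,(\partial_s\bb)^2\,d\lambda\,ds\le\liminf_N\D_N(\theta).
$$
Define
$$
\df=\D^*-\D(1)\ge0,\qquad \R=\int_0^1\rho\int(\partial_s\mathbf r)^2\,d\lambda\,ds .
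$$
Lower semicontinuity applied to $1-\theta$ yields
\begin{equation}\label{usc}
\limsup_N\D_N(\theta)\le\D(\theta)+\df\le2\R+2\bar\D\int\theta\,dP+\df .
\end{equation}

We have $\partial_s\bar\bb=\sigma\bar\bb$, where $\sigma=(x-kT)T'/(2T^2)$. Expand $\D(1)$ around $\bar\bb$, use $\D(1)+\df\le\bar\D$, and integrate by parts in $s$. This gives
\begin{equation}\label{first}
\R+\df\le2\int_0^1\!\!\int q\,\bar\bb\,\mathbf r\,d\lambda\,ds,\qquad q:=\partial_s(\rho\sigma)+\rho\sigma^2 .
\end{equation}
Since $|T'|+|T''|\le C\delta$, $q$ is a polynomial in $x$ of degree at most two, with coefficients bounded by $C\delta$.

Finally, let $v$ be continuous on $[0,\infty]$ with $|v(z)|\le C/(1+z)$, and let $\psi\in C[0,1]$. Truncating $x$ by means of Lemma \ref{fast}, we get for $p=0,1$
\begin{equation}\label{conv}
\frac1n\sum_{i=1}^N\psi(s_i)\int v(Z_j^+)\,x^p\,dm_i\ \longrightarrow\ \int_0^1\psi(s)\int v(z_j)\,x^p\,d\mm_s\,ds .
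\end{equation}

\subsection{Conditional distributions} \

\medskip
Let $\hat P$ be the $\K$-marginal of $\lambda$, and disintegrate
$$
\mm_s(dx,d\xi)=a(s,\xi)\,\omega_{s,\xi}(dx)\,\hat P(d\xi),\qquad P=a_0\hat P .
$$
Almost surely the first marginal of $\zeta$ is Lebesgue measure, so $\zeta=ds\,\zeta_s(dy)$. We let $g_0=\tilde g_0$ be the point mass at $0$.

\begin{lem}\label{gamma}
For $ds\,\hat P$-almost every $(s,\xi)$ with $a(s,\xi)>0$, there is $\tau=\tau(s,\xi)\in[0,\infty)$ such that $\omega_{s,\xi}=g_\tau$ and $\zeta_s=\tilde g_\tau$.
\end{lem}

\begin{proof}
Let $\Lambda_N$ be the image of $\frac1n\sum_{i=1}^Nm_i$ under the maps $(x,\eta)\mapsto(s_i,x,y_i,\Xi(\eta))$. We first find its limit. Let $f(x,\xi)$ and $f'(s,y)$ be continuous and bounded. Take a continuous partition of unity $(\psi_p)$ on $[0,1]$ whose supports have diameter at most $\varepsilon$, and a point $t_p$ in each support. By \eqref{holder}, we can replace $m_i$ by $m_{\lfloor t_pn\rfloor}$ on the $p$th support:
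$$
\int ff'\,d\Lambda_N=\sum_p\int f(x,\xi)\Big(\int\psi_pf'\,d\zeta\Big)d\mm^N_{t_p}+O\big(\sqrt{\varepsilon+1/n}\big).
$$
Let $N\to\infty$, replace $\mm_{t_p}$ by $\mm_s$ at the same cost, and let $\varepsilon\to0$. We find that $\Lambda_N$ converges to
$$
\Lambda=ds\,\mm_s(dx,d\xi)\,\zeta_s(dy).
$$
By Lemma \ref{means}, $y<\infty$ almost surely for $\Lambda$.

An exchange at one site changes $\Xi$ by an amount that tends to $0$ in probability. Moreover $Q$ is weakly continuous on $[0,\infty)^2$. So the second bound in \eqref{holder} shows that $\Lambda$ is invariant under $Q$ acting on $(x,y)$. Consequently $\omega_{s,\xi}\otimes\zeta_s$ is $Q$-invariant for almost all $(s,\xi)$ with $a>0$.

Let $X,Y$ be independent with these two laws. If $X+Y=0$ almost surely, take $\tau=0$. Otherwise, by (Q5), on the event $\{X+Y>0\}$ the ratio $X/(X+Y)$ has law Beta$(k,\ell)$ and is independent of $X+Y$. Thus $X$ and $Y$ vanish only together, and by independence they are almost surely positive. They are also nonconstant. Lukacs' theorem \cite{Lu} states that independent, positive, nonconstant variables whose sum and ratio are independent have gamma laws with a common scale. The law of the ratio fixes the shapes.
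\end{proof}

Set $\tau=0$ where $a=0$. By the definition of $\K$,
$$
\ell\int_0^1\varphi_j\,\tau\,ds\le z_j,\qquad \ell\int_0^1\varphi\,\tau\,ds\le z_\infty .
$$
Let $\lambda_\xi$ be the conditional law of $x$ under $\lambda$, and put
$$
d(s,\xi)^2=\int\mathbf r_s^2\,d\lambda_\xi=H\big(ag_\tau,\,a_0g_{T(s)}\big)^2,\qquad R(\xi)=\int_0^1\!\!\int(\partial_s\mathbf r)^2\,d\lambda_\xi\,ds .
$$
Then $\int R\,d\hat P\le C\R$. Since $\mathbf r$ vanishes at both ends, $d(s,\xi)^2\le\varphi(s)R(\xi)$. The factor $\varphi$ is exactly the weight in the bound on $\tau$, so
\begin{equation}\label{key}
\int_0^1\varphi_j(1+\tau)d^2\,ds\le C(1+z_j)R,\qquad \int_0^1(1+\tau)d^2\,ds\le C(1+z_\infty)R .
\end{equation}

\begin{lem}\label{taylor}
Let $T\in[T_L/2,2T_L]$, and let $q$ be a polynomial of degree at most two with coefficients bounded by $1$. There are $\alpha_1,\alpha_2\in[-C,C]$ such that for all $a,a_0,\tau\ge0$, with $d=H(ag_\tau,a_0g_T)$,
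$$
\Big|\int q\sqrt{a_0g_T}\big(\sqrt{ag_\tau}-\sqrt{a_0g_T}\big)-\alpha_1(a-a_0)-\alpha_2(a\tau-a_0T)\Big|\le C(1+\tau)d^2 .
$$
Moreover, $a(1+\tau)\le Ca_0+C(1+\tau)d^2$.
\end{lem}

Here $\sqrt{g_Tg_0}=0$, the two measures being singular.

\begin{proof}
If $a_0=0$, then $d^2=a$ and both claims are clear. By homogeneity we may otherwise assume $a_0=1$. Then
$$
d^2=(1-\sqrt a)^2+2\sqrt a\,\Big[1-\Big(\frac{2\sqrt{\tau T}}{\tau+T}\Big)^k\Big].
$$
In the region $|a-1|\le\frac12$, $|\tau-T|\le\frac T2$, this is at least $c[(a-1)^2+(\tau-T)^2]$. There the integral is a smooth function of $(a,a\tau)$ that vanishes at $(1,T)$, and we use Taylor's formula. Outside this region $d^2\ge c(1+a)$, while each term to be bounded is at most $C(1+a)(1+\tau)$.
\end{proof}

\subsection{Configurations of large energy} \

\medskip
\begin{lem}\label{large}
There are constants $z_*,\delta_1>0$ such that if $\delta\le\delta_1$, then
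$$
P[z_\infty>z_*]\le C(\R+\df).
$$
\end{lem}

\begin{proof}
Let $z_*\ge2$. Take a smooth nondecreasing $\theta$ with $\theta=0$ on $[0,z_*/2]$ and $\theta=1$ on $[z_*,\infty]$. Put $v(z)=\theta(z)/z$, so that $v\le2\theta/z_*$ and $(1+z)v\le2$. Below, $C$ is independent of $j$ and $z_*$, while $o(1)$ refers to $N\to\infty$. We estimate
$$
\E_N\theta(Z_j)=\frac1n\sum_i\varphi_j(s_i)\,\E_N[v(Z_j)e_i].
$$
The particles at $i$ contribute to $\E_N[v(Z_j)e_i]$ the amount
$$
\int v(Z_j^+)\sqrt x\,dM_i\le C\int v(Z_j^+)(1+x)\,dm_i .
$$

For the tanks, let $\beta_i=\beta_i^{(0,1]}$. Since $\beta_0$ is a positive constant, \eqref{beta} gives $1\le C\beta_i^2+CD$. We multiply this by $v(Z_j)\varphi_j(s_i)y_i$ and average over $i$. The term with $D$ is at most $C\D_N(\theta(z_j))$. For the other term, we use that $v$ is Lipschitz:
$$
\E_N[v(Z_j)y_i\beta_i^2]=\int_{\{x\le1\}}v(Z_j)y_i\,dm_i\le\int v(Z_j^+)y_i\,dm_i+O(1/n).
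$$
The function $f=v(Z_j^+)\varphi_j(s_i)y_i$ is at most $n$. By \eqref{hel} and (Q3),
$$
\int f\,dm_i\le\frac34\int v(Z_j^+)\varphi_j(s_i)(x+y_i)\,dm_i+3nH(m_i,m_iQ_i)^2 .
$$
The term in $y_i$ is absorbed on the left, and the last term averages to $O(1/n)$. Altogether,
$$
\E_N\theta(Z_j)\le\frac Cn\sum_i\varphi_j(s_i)\int v(Z_j^+)(1+x)\,dm_i+C\D_N(\theta(z_j))+o(1).
$$
By \eqref{conv}, Lemma \ref{taylor} and \eqref{key}, the first term tends to
$$
C\int\!\!\int_0^1\varphi_j\,v(z_j)\,a(1+k\tau)\,ds\,d\hat P\le C\int v(z_j)\,dP+C\R .
$$
Together with \eqref{usc}, this gives
$$
\int\theta(z_j)\,dP\le C\Big(\frac1{z_*}+\delta^2\Big)\int\theta(z_j)\,dP+C(\R+\df).
$$
Choose $z_*$ and $\delta_1$ so that the first coefficient is at most $\frac12$, and let $j\to\infty$.
\end{proof}

We fix this $z_*$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,z_*]$ and $\chi=0$ on $[2z_*,\infty]$. Put
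\begin{equation}\label{pbad}
p_*=\int(1-\chi(z_\infty))\,dP\le C(\R+\df).
\end{equation}
The next lemma shows that configurations of moderate energy carry their full share of the energy flux.

\begin{lem}\label{balance}
$\displaystyle\int_0^1\rho\int\chi(z_\infty)\,x\,d\mm_s\,ds\ \ge\ k(1-p_*)\int_0^1\rho\,T\,ds$.
\end{lem}

\begin{proof}
Fix $j$; for now, constants may depend on it. Apply \eqref{stat}, multiplied by $n^2$, to $\Psi=X(Z_j)$, where $X(z)=\int_0^z\chi$. Exchanges do not contribute. Injections contribute $O(1/n)$, because $\varphi_j(s_1)=\varphi_j(s_N)=O(n^{-2})$. A jump from $i$ to $i\pm1$ changes $Z_j^+$ by
$$
\Delta=\big(\varphi_j(s_{i\pm1})-\varphi_j(s_i)\big)x/n .
$$
We have $|\varphi_j'|\le C\varphi$, $\varphi_j\ge c\varphi^2$ and $Z_j^+\ge\varphi_j(s_i)x/n$. Hence
$$
\Delta^2\le C\min\Big\{\frac{x^2}{n^4},\frac{Z_j^+x}{n^3}\Big\},\qquad |\Delta|\le\frac{CZ_j^+}{n\varphi(s_i)} .
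$$
Consider the remainder $X(Z_j^++\Delta)-X(Z_j^+)-\chi(Z_j^+)\Delta$.

If $Z_j^+\le4z_*$, it is at most $Cn^{-3}x\min\{1,x/n\}$ in absolute value. After multiplication by $n^2$ and summation, this tends to $0$ by Lemma \ref{fast}.

If $Z_j^+>4z_*$, it vanishes unless $|\Delta|\ge Z_j^+/2$. This can happen only at a bounded number of sites, and it forces $Z_j^+\le Cx/n^3$. The remainder is then at most $2z_*\le Cx/n^3$, and the total contribution is $O(1/n)$.

Only the first order terms survive, and \eqref{conv} gives
$$
\int_0^1\varphi_j''\,\rho\int\chi(z_j)\,x\,d\mm_s\,ds=0 .
$$
Since $\varphi_j=\varphi-j^{-1}+j^{-2}(\varphi+1/j)^{-1}$, the function $K_j=\varphi_j''+2$ is nonnegative, symmetric about $\frac12$, and tends to $0$ locally uniformly in $(0,1)$. Its integral is $2$, as $\varphi_j'$ vanishes at both ends. So $K_j\,ds$ converges to the sum of the point masses at $0$ and $1$.

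Let $F(s)=\rho(s)\int\chi(z_\infty)x\,d\mm_s$. Because $\chi(z_j)\ge\chi(z_\infty)$,
$$
2\int_0^1\rho\int\chi(z_j)\,x\,d\mm_s\,ds\ge\int_0^1K_jF\,ds .
$$
The function $F$ is lower semicontinuous, since $s\mapsto\mm_s$ is continuous in total variation. Letting $j\to\infty$, we obtain
$$
2\int_0^1F\,ds\ge F(0)+F(1)=k(1-p_*)(\rho_LT_L+\rho_RT_R).
$$
As $\rho T$ is affine, this is the assertion.
\end{proof}

\subsection{Closing the estimate} \

\begin{proof}[Proof of Theorem \ref{main}]
Write $\chi$ for $\chi(z_\infty)$. We split the integral in \eqref{first} with the weights $1-\chi$ and $\chi$. Recall that $\int d^2\,d\hat P\le C\R$ for every $s$.

By Cauchy--Schwarz in $x$, the part with weight $1-\chi$ is at most
$$
C\delta\int_0^1\!\!\int(1-\chi)\sqrt{a_0}\;d\;d\hat P\,ds\le C\delta(p_*+\R).
$$
For the part with weight $\chi$ we use Lemma \ref{taylor}. By \eqref{key}, and since $\chi$ vanishes when $z_\infty\ge2z_*$, the error term integrates to at most $C\delta\R$. The two linear terms are bounded by $C\delta$ times
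$$
\int_0^1\Big|\int\chi\,(a-a_0)\,d\hat P\Big|\,ds+\int_0^1\Big|\int\chi\,(a\tau-a_0T)\,d\hat P\Big|\,ds .
$$

Both $a$ and $a_0$ have integral $1$, and $|a-a_0|\le2\sqrt{a_0}\,d+d^2$. Therefore
$$
\Big|\int\chi(a-a_0)\,d\hat P\Big|=\Big|\int(1-\chi)(a-a_0)\,d\hat P\Big|\le C(p_*+\R).
$$

For the second term, let $E(s)=T(s)-\int\chi\,a\tau\,d\hat P$. By Lemma \ref{means} and Fatou's lemma, $k\int a\tau\,d\hat P=\int x\,d\mm_s\le kT(s)$ for almost every $s$. So $E\ge0$. Lemma \ref{balance} says that $\int\rho E\,ds\le p_*\int\rho T\,ds$. Since
$$
\int\chi\,(a\tau-a_0T)\,d\hat P=p_*T(s)-E(s),
$$
the second term is at most $Cp_*$.

Combining these bounds with \eqref{first} and \eqref{pbad}, we arrive at
$$
\R+\df\le C\delta(\R+p_*)\le C'\delta(\R+\df).
$$
The left side is finite, and $C'$ depends only on $\rho_L,\rho_R,T_L,\gamma$. For $\delta\le\delta_0:=\min\{T_L/2,\delta_1,1/(2C')\}$, it follows that $\R=0$. Hence $\mm_s=g_{T(s)}\otimes P$ for all $s$.
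\end{proof}

\section{Completing the proofs}

From now on $\delta\le\delta_0$. Theorem \ref{main} concerns only the law of $x$. But this law alone already accounts for all the Fisher information allowed by \eqref{basic}, so none is left for dependence on $\eta$. We make this precise first.

\subsection{The law of a jumping particle} \

\begin{proof}[Proof of Theorem 3]
Let $A=[1/K,K]$, $\bar b_i=\sqrt{g_{T_i}}$ and $\sigma_i=n(\bar b_{i+1}/\bar b_i-1)$. Integrals in $x$ are taken over $A$ until further notice. Put
\begin{align*}
R_N(A)&=n\sum_{i=0}^N\rho_i^-\,\E_N\!\int\bar b_{i+1}^2\Big(\frac{b_{i+1}}{\bar b_{i+1}}-\frac{b_i}{\bar b_i}\Big)^2dx\\
&=n\sum_{i=0}^N\rho_i^-\,\E_N\!\int\Big(b_{i+1}-b_i-\frac{\sigma_i}nb_i\Big)^2dx .
\end{align*}
Expand the square, and use $2b_i(b_{i+1}-b_i)=b_{i+1}^2-b_i^2-(b_{i+1}-b_i)^2$. By \eqref{basic}, the last term in this identity contributes $O(1/n)$. Uniformly on $A$, $\rho_i^-\sigma_i$ and its difference quotients in $s_i$ approximate $\rho\sigma$ and $\partial_s(\rho\sigma)$. Summation by parts gives
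$$
R_N(A)\le\bar\D-\Big[\int\rho\sigma g_{T(s)}\,dx\Big]_{s=0}^{s=1}+\frac1n\sum_{i=1}^N\int\one_A(x)\,q(s_i,x)\,dm_i+o(1).
$$
By Theorem \ref{main}, the sum tends to $\int_0^1\int q\,g_{T(s)}\,dx\,ds$. Since $\partial_sg_{T(s)}=2\sigma g_{T(s)}$, an integration by parts yields
$$
\limsup_NR_N(A)\le\bar\D-\int_0^1\!\!\int\rho\,\sigma^2g_{T(s)}\,dx\,ds .
$$
The right side tends to $0$ as $K\to\infty$, and $R_N(A)$ increases with $K$. So $R_N(A)\to0$ for every $K$.

Now $b_0=\bar b_0$, and the $\bar b_i$ are bounded above and below on $A$. By Cauchy--Schwarz, $\max_i\E_N\int_A(b_i-\bar b_i)^2dx\to0$. Both $b_i$ and $\bar b_i$ are unit vectors in $L^2(dx\,\mu_N)$, and the norm of $\bar b_i$ outside $A$ is uniformly small for large $K$. Therefore
\begin{equation}\label{strong}
\max_{0\le i\le n}H(m_i,\,g_{T_i}\otimes\mu_N)\to0,
\end{equation}
which is the theorem.
\end{proof}

\subsection{Proofs of Theorems 2, 4 and 5} \

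\begin{proof}[Proof of Theorem 2]
We use the generator approach to Poisson approximation \cite{Ba}. Write $\Pi=\Pi_{S,\varepsilon}$. On the range of $\Pi$, consider an auxiliary process that evolves independently at each $i\in S$ as follows. Particles of energy $x\ge\varepsilon$ are born with intensity $\rho_ig_{T_i}(x)dx$, and each dies at rate $\sqrt x$. At rate $1$, the tank makes an exchange with an auxiliary particle of law $g_{T_i}$, which is then discarded. Let $\mathcal A$ and $\mathcal P^t$ be its generator and semigroup. The measure $\Pi\bigotimes_i\pi_{\rho_i,T_i}$ is invariant.

For $|f|\le1$, the births and deaths at $i$ contribute to $\E_N[(\mathcal Af)\circ\Pi]$ the amount
$$
\int_{\{x\ge\varepsilon\}}\big[f(\Pi(\eta+(i,x)))-f(\Pi\eta)\big]\,d(\rho_ig_{T_i}\otimes\mu_N-M_i).
$$
The tank contributes the integral of $f(\Pi\eta)$ against $(g_{T_i}\otimes\mu_N)Q_i-g_{T_i}\otimes\mu_N$. By Theorem 3 and \eqref{holder}, both tend to $0$, uniformly in $f$ and $i$. Applying this to $\mathcal P^{t'}f$ and integrating over $0\le t'\le t$, we obtain for each $t$
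$$
\|(\Pi\mu_N)\mathcal P^t-\Pi\mu_N\|_{TV}\to0
$$
uniformly over $|S|\le r$.

The mean number of particles at $i$ with energy at least $\varepsilon$ is at most $\rho_i/\sqrt\varepsilon$. Also $\mu_N(y_i>K)\le C/K+o(1)$, by Lemma \ref{means} and Theorem 3. So it remains to show that $\mathcal P^t$ converges to equilibrium in total variation, uniformly in $S$ and over initial states with at most $K$ particles and tank energies at most $K$.

Couple two copies, using the same births. The initial particles die at rates at least $\sqrt\varepsilon$. Under (D), a tank forgets its initial value at the first update. Under (H), use the same $x$ and $u$ in both copies, so that each update multiplies the difference of the tank energies by $1-u$. At the last update before time $t$, couple the two exponential variables so that the sums $x+y$ agree. This fails with probability at most $C$ times the remaining difference. The claimed convergence follows.
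\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $X_i=e_i-y_i$ be the energy of the particles at $i$. Let $X_i^K$ be the minimum of $K$ and the energy of those among them with $x\ge1/K$. By Theorem 2 with $r=2$, the bounded variables $X_i^K+\min\{y_i,K\}$ obey the weak law of large numbers, with the limit given by the local equilibrium measures. We must show that the remainders are negligible as $N\to\infty$ and then $K\to\infty$.

By Theorem 3 and Lemma \ref{means}, $\E_NX_i=\int\sqrt x\,dM_i$ approaches its value under $\pi_{\rho_i,T_i}$, uniformly in $i$. The same is true of $\E_NX_i^K$. Hence $\limsup_N\max_i\E_N(X_i-X_i^K)$ tends to $0$ as $K\to\infty$.

For the tanks, let $\beta_i=\beta_i^{(0,\infty)}$. By \eqref{strong}, $\max_i\E_N(\beta_i-1)^2\to0$. Applying \eqref{beta} and \eqref{sob} to $\beta_i-1$, we see that $\min_i\beta_i^2\ge\frac12$ with probability tending to $1$. On this event, $(y_i-K)_+\le2(y_i-K)_+\beta_i^2$ for all $i$. By Lemma \ref{means},
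$$
\E_N[(y_i-K)_+\beta_i^2]=\ell T_i-\int\min\{y_i,K\}\,dm_i .
$$
By Theorems 2 and 3, this approaches $\int(y-K)_+\tilde g_{T_i}(y)\,dy$ uniformly in $i$, and the latter is small for large $K$.

Finally, the mean energy of a site under $\pi_{\rho,T}$ is $\ell T+(k-\frac12)\kappa T$.
\end{proof}

\begin{proof}[Proof of Theorem 5]
The mean currents from $i$ to $i+1$ are the integrals of $1$ and $x$ against $M_i-M_{i+1}$. By Lemma \ref{means} and \eqref{prof},
$$
J^p=-\rho',\qquad J^e=-k(\rho T)'=kTJ^p-k\rho T' .
$$
It remains to substitute $k\rho=\kappa\sqrt T\,\Gamma(k+1)/\Gamma(k-\frac12)$. By Theorem 2, $\rho(s)$ and $T(s)$ are the parameters of the local equilibrium at $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~D. Barbour, Stein's method and Poisson process convergence, {\it J. Appl. Probab.} 25A (1988), 175--184.

\bibitem{BLR} F. Bonetto, J.~L. Lebowitz and L. Rey-Bellet, Fourier's law: a challenge to theorists, in {\it Mathematical Physics 2000}, Imperial College Press, 2000, 128--150.

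\bibitem{EY} J.-P. Eckmann and L.-S. Young, Nonequilibrium energy profiles for a class of 1-D models, {\it Comm. Math. Phys.} 262 (2006), 237--267.

\bibitem{ELS} G. Eyink, J.~L. Lebowitz and H. Spohn, Hydrodynamics of stationary non-equilibrium states for some stochastic lattice gas models, {\it Comm. Math. Phys.} 132 (1990), 253--283.

\bibitem{FLM} J. Farfan, C. Landim and M. Mourragui, Hydrostatics and dynamical large deviations of boundary driven gradient symmetric exclusion processes, {\it Stochastic Process. Appl.} 121 (2011), 725--758.

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou and S.~R.~S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, {\it Comm. Math. Phys.} 118 (1988), 31--59.

\bibitem{KMP} C. Kipnis, C. Marchioro and E. Presutti, Heat flow in an exactly solvable model, {\it J. Stat. Phys.} 27 (1982), 65--74.

\bibitem{LP} G. Last and M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press, 2017.

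\bibitem{LNY} Y. Li, P. N\'andori and L.-S. Young, Local thermal equilibrium for certain stochastic models of heat transport, {\it J. Stat. Phys.} 163 (2016), 61--91.

\bibitem{LY14} Y. Li and L.-S. Young, Nonequilibrium steady states for a class of particle systems, {\it Nonlinearity} 27 (2014), 607--636.

\bibitem{LY17} Y. Li and L.-S. Young, Polynomial convergence to equilibrium for a system of interacting particles, {\it Ann. Appl. Probab.} 27 (2017), 65--90.

\bibitem{LV} F. Liese and I. Vajda, {\it Convex Statistical Distances}, Teubner, 1987.

\bibitem{LinY} K.~K. Lin and L.-S. Young, Correlations in nonequilibrium steady states of random halves models, {\it J. Stat. Phys.} 128 (2007), 607--639.

\bibitem{Lu} E. Lukacs, A characterization of the gamma distribution, {\it Ann. Math. Statist.} 26 (1955), 319--324.

\bibitem{MLL} C. Mej\'ia-Monasterio, H. Larralde and F. Leyvraz, Coupled normal heat and matter transport in a simple model system, {\it Phys. Rev. Lett.} 86 (2001), 5417--5420.

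\bibitem{MT2} S.~P. Meyn and R.~L. Tweedie, Stability of Markovian processes II: continuous-time processes and sampled chains, {\it Adv. Appl. Probab.} 25 (1993), 487--517.

\bibitem{MT3} S.~P. Meyn and R.~L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes, {\it Adv. Appl. Probab.} 25 (1993), 518--548.

\bibitem{RY} K. Ravishankar and L.-S. Young, Local thermodynamic equilibrium for some stochastic models of Hamiltonian origin, {\it J. Stat. Phys.} 128 (2007), 641--665.

\end{thebibliography}

\end{document}
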